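\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\let\p\partial
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\HH{\mathrm H}
\def\cG{\mathcal G}
\newcommand{\SSup}{\mathop{\mathrm{SS}}\nolimits}
\newcommand{\RG}{\mathrm R\Gamma}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Refocussing and the Low conjecture]{Refocussing spacetimes and the exceptions to the Legendrian Low conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov and Nemirovski suggested that Legendrian linking of skies detects causality in every globally hyperbolic spacetime that is not diffeomorphic to a refocussing one. We prove this in all spacetime dimensions divisible by four and determine the exceptional Cauchy surfaces. They are the quotients of homotopy spheres by free actions of finite groups whose involutions have zero Browder--Livesay invariant. The main step is the construction of a Lorentz metric with a refocussing light cone over every such quotient of odd dimension at least seven, whether or not the action is linear.
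\end{abstract}

\maketitle

\subsection{Introduction}
Light rays in a globally hyperbolic spacetime $X$ of dimension $n+1\ge3$ form a contact manifold, isomorphic to $ST^*M$ for any smooth spacelike Cauchy surface $M$. The rays through an event $x$ make up a Legendrian sphere $\mathfrak S_x$, the {\it sky\/} of~$x$. The skies of two causally unrelated events are {\it Legendrian unlinked}, that is, they form a link Legendrian isotopic to a pair of fibres. The Legendrian Low conjecture of Nat\'ario and Tod~\cite{NT} asks for the converse.

Chernov and Nemirovski proved the converse when $M$ is covered by an open subset of $\R^n$~\cite{CN1}, and then whenever the universal cover of $M$ is non-compact~\cite{CN2}. Using the contact Bott--Samelson theorem of Frauenfelder, Labrousse, and Schlenk~\cite{FLS} (see also~\cite{Da}), Chernov~\cite{Ch} extended it to all $M$ whose universal cover does not have the integral cohomology ring of a compact rank one symmetric space.

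The converse fails if $X$ is {\it strongly refocussing}, meaning that all light rays through some event pass through a second event. Such a spacetime is refocussing in the sense of Low~\cite{Low}. The introduction of~\cite{CN1} ends with the suggestion that its results hold for every globally hyperbolic spacetime not diffeomorphic to a refocussing one. For $n=2,3$ this follows from the classification of manifolds with finite fundamental group. In higher dimensions there has been a gap between the cohomological condition and the known examples, which come from the Riemann $Y^x_\ell$-manifolds of~\cite{BB,Be}; see~\cite{CKS,Ch,Ba}. We close this gap for $n\equiv3\pmod4$.

\begin{mainthm}[Exceptional Cauchy surfaces]
\label{thma}
For a connected manifold $M$ of dimension $n\equiv3\pmod4$, the following are equivalent.
\begin{itemize}
\item[a)] Some globally hyperbolic spacetime with Cauchy surface $M$ contains causally related events with Legendrian unlinked skies.
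\item[b)] A fibre of $ST^*M$ lies on a positive Legendrian loop.
\item[c)] $M$ is a Cauchy surface of a strongly refocussing globally hyperbolic spacetime.
\item[d)] $M=\Sigma/G$, where a finite group $G$ acts freely on a homotopy sphere $\Sigma$ and every involution in $G$ has zero Browder--Livesay invariant.
\end{itemize}
The same holds for $n\equiv1\pmod4$, $n\ge9$, provided that $\pi_1(M)$ is not finite of even order.
\end{mainthm}

\begin{maincor}[The Chernov--Nemirovski conjecture in dimension $4k$]
\label{corb}
Let $X$ be a globally hyperbolic spacetime of dimension divisible by four that is not diffeomorphic to a refocussing globally hyperbolic spacetime. If $x,y\in X$ are causally related, then their skies are Legendrian linked. If the skies are also disjoint, then $\mathfrak S_x\sqcup\mathfrak S_y$ is not Legendrian isotopic to $\mathfrak S_y\sqcup\mathfrak S_x$.
\end{maincor}

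The main work is in the following existence theorem.

\begin{mainthm}[Construction of refocussing metrics]
\label{thmc}
Let a finite group $G$ act freely on a homotopy sphere $\Sigma$ of odd dimension $n\ge7$. Suppose that every involution in $G$ has zero Browder--Livesay invariant. Then $(\Sigma/G)\times\R$ carries a strongly refocussing globally hyperbolic metric for which the slices $t=\mathrm{const}$ are spacelike Cauchy surfaces.
\end{mainthm}

If $|G|$ is odd, there is no condition to check. Thus the theorem covers all fake lens spaces of odd order in these dimensions. It also covers Petrie's actions of metacyclic groups~\cite{Pe}, which have no linear model.

A positive Legendrian isotopy is usually not the motion of a light front, because light cones impose convexity conditions wherever several sheets of the front meet (cf.~\cite{He}). We therefore make no attempt to deform a given loop. Instead we sweep $\Sigma$ by an embedded sphere and study how it crosses its $G$-translates. The convexity conditions can be met once the faces cut out on the trace of the sweep are $h$-cobordisms. We construct these faces level by level, using an equivariant and relative analogue of the ball coverings studied by Zeeman and by Kobayashi and Tsukui~\cite{KT}. An obstruction appears only when two sheets remain, and it is the invariant of Browder and Livesay~\cite{BL}. For $n\equiv3\pmod4$ we show that it obstructs all positive loops, using the sheaf quantisation of Guillermou, Kashiwara, and Schapira~\cite{GKS}.

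We do not settle the conjecture in all dimensions. The remaining cases are listed in~\S\ref{open}.

\smallskip
\noindent
{\bf Contents of the paper.}
The Browder--Livesay invariant is recalled in \S\ref{bl}. In \S\ref{arrival}, the construction of a metric is reduced to differential topology. Partitions of manifolds are the subject of \S\S\ref{part}--\ref{collars}, and Theorem~\ref{thmc} is proved in \S\ref{proofc}. The obstruction is treated in \S\ref{obstr}. Theorem~\ref{thma} and Corollary~\ref{corb} are deduced in~\S\ref{proofa}.

\smallskip
\noindent
{\bf Conventions.} Manifolds and actions are smooth, except in \S\S\ref{part}--\ref{collars}, where we use piecewise linear (PL) topology as in~\cite{RS}. Simply connected spaces are non-empty and connected. A map is {\it $k$-connected\/} if its homotopy fibres are $(k-1)$-connected. Homology has integer coefficients, except in~\S\ref{obstr}.

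\subsection{The Browder--Livesay invariant}
\label{bl}
Let $\tau$ be a free involution of a homotopy sphere $\Sigma$ of dimension $n=2m+1$. Write $\Sigma=A\cup\tau A$, where $A$ is a compact submanifold with $A\cap\tau A=\p A$, and consider the form
\begin{equation}
\label{blform}
(a,b)\longmapsto\langle a\cup\tau^*b,[\p A]\rangle,\qquad a,b\in\HH^m(A).
\end{equation}
For odd $m$ it is symmetric, and the invariant $\beta(\tau)$ is its signature, up to normalisation. For even $m$, it is the Arf invariant of a quadratic refinement of this form taken mod~$2$. The invariant does not depend on~$A$. For $n\ge7$ it vanishes if and only if $\p A$ can be chosen to be a homotopy sphere~\cite{BL}, and it can be non-zero in each odd dimension~\cite{LdM}.

We need the relative version of this splitting theorem.

\begin{lem}
\label{split}
Let $n\ge7$ and $\beta(\tau)=0$. Suppose that $\Sigma=C\cup D\cup\tau C$ is a decomposition into compact submanifolds with disjoint interiors, that $C$ is contractible, that $D=\tau D$ is simply connected, and that $Q=C\cap D\to D$ is a homotopy equivalence. Then $D=P\cup\tau P$, where $P\cap\p D=Q$, the inclusion $Q\to P$ is a homotopy equivalence, and $P\cap\tau P$ is a simply connected hypersurface with boundary~$\p Q$.
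\end{lem}

\begin{proof}
The pair $(D/\tau,\p Q/\tau)$ is a Poincar\'e pair of dimension $n-1$, as its double cover is equivalent to $(Q,\p Q)$. The manifold $D/\tau$ is homotopy equivalent to the twisted interval bundle over this pair, and the equivalence is split along the zero section on the boundary. By the one-sided splitting theorem \cite[Ch.~11 and \S12C]{Wa}, it can be split rel boundary provided that one obstruction vanishes. If $D=P\cup\tau P$ is a decomposition along a hypersurface whose inclusion in $D$ is $m$-connected, the obstruction is the signature or Arf invariant of the Browder--Livesay form on $\HH^m(P,Q)$. For $A=C\cup P$ we have $\HH^m(A)=\HH^m(P,Q)$, and the forms agree. So the obstruction is $\beta(\tau)=0$, and we may assume that $P\cap\tau P\to D$ is a homotopy equivalence. Then so is $P\to D$, and hence $Q\to P$.
\end{proof}

\subsection{Arrival times and Lorentz metrics}
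\label{arrival}
Let a finite group $G$ act freely on a homotopy sphere $\Sigma$ of dimension $n\ge7$. For $u:\Sigma\to\R$ put $u_g=u\circ g^{-1}$. We think of $u_g(z)$ as the time at which the sheet $g$ of a front reaches~$z$. Call $u$ {\it generic\/} if, at each point, the differentials $d(u-u_k)$ for those $k\ne1$ with $u_k=u$ at that point are linearly independent. Since the action is free, generic functions are open and dense.

For $g\in T\subset G$, define the {\it face}
$$
P_{T,g}=\{u_k\ge u_g\text{ for }k\in T,\quad u_k\le u_g\text{ for }k\notin T\},
$$
and put $D_T=\bigcup_{g\in T}P_{T,g}$. Thus $D_T$ is the region where the sheets in $T$ are the last to arrive, and $P_{T,g}$ is its part where $g$ is the first of them. For fixed $g$ the faces tile $\Sigma$. If $u$ is generic, each face is a manifold with corners. Its {\it lower boundary\/} $\p_gD_T$ consists of the points where $u_g=u_k$ for some $k\notin T$. Its {\it upper boundary\/} consists of those where $u_g=u_k$ for some $k\in T\setminus g$.

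\begin{df}
A face is a {\it product\/} if it is simply connected, so are its lower and upper boundaries, and the inclusion of the lower boundary is a homotopy equivalence. For $G\ne1$, a generic function $u$ is {\it admissible\/} if $P_{G,1}$ is a ball and all faces with $1<|T|<|G|$ are products.
\end{df}

\begin{lem}
\label{flow}
Suppose that $G=1$ or that an admissible function exists. Then there are a generic Morse function $u$ with just two critical points $x,y$ and a vector field $\xi$ such that
\begin{equation}
\label{xi}
\xi u>0\ \text{ off }\{x,y\},\qquad \xi(u-u_k)>0\ \text{ on }\{u=u_k\},\ k\ne1,
\end{equation}
and neither $x$ nor $y$ lies on any of these hypersurfaces.
\end{lem}

\begin{proof}
For $G=1$ this follows from the $h$-cobordism theorem. Otherwise let $u$ be admissible. By genericity, there is a vector field $\xi$ with the second property in~(\ref{xi}). It enters each face $P_{T,1}$ through the lower boundary and leaves through the upper one. Near their intersection, its trajectories in the face are short arcs. After removing these arcs and rounding corners, a product face becomes a simply connected $h$-cobordism that is trivial along its vertical boundary. By the $h$-cobordism theorem, we may change $\xi$ in the interior of the face so that all trajectories cross it and some function $w$ on the interior satisfies $\xi w>0$.

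In the first face $P_{G,1}$ we arrange the same except at one point $x$, a non-degenerate minimum of $w$. The union of all faces but the last is then a ball. So the last face $P_{\{1\},1}$ is contractible with simply connected boundary, and we arrange the same there except at a non-degenerate maximum~$y$.

Choose $\epsilon>0$ such that $\xi(u-u_k)>0$ where $|u-u_k|\le\epsilon$, and such that these sets miss $x$ and $y$. Let $\theta:\R\to\R$ have $\theta'>0$ on $(-\epsilon,\epsilon)$ and $\theta'=0$ elsewhere. Let $\chi$ be a function equal to $0$ where $\min_{k\ne1}|u-u_k|\le\epsilon/4$ and to $1$ where this minimum is at least $\epsilon/2$. Put
$$
u'=\sum_{k\in G}\theta(u-u_k)+\delta\chi w .
$$
The $\xi$-derivative of the sum is non-negative, and it is bounded away from zero where the minimum is at most $\epsilon/2$. Hence $\xi u'>0$ off $\{x,y\}$ for small $\delta>0$. Near $x$ and $y$ we have $u'=\delta w+\mathrm{const}$. Where $|u-u_k|<\epsilon/4$, the difference $u'-u'_k$ is a positive smooth multiple of $u-u_k$. Elsewhere it has the sign of $u-u_k$ if $\delta$ is small. So $u'$ has all the required properties.
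\end{proof}

\begin{prop}
\label{metric}
Under the assumptions of Lemma\/~{\rm\ref{flow}}, the conclusion of Theorem\/~{\rm\ref{thmc}} holds.
\end{prop}

\begin{proof}
Take $u$ and $\xi$ from Lemma~\ref{flow}. Compose $u$ with an increasing function, smooth with positive derivative in the interior of its range, so that $u=|z|$ near $x$ and $u=1-|z|$ near $y$ in Morse coordinates. This preserves~(\ref{xi}). We look for a $G$-invariant metric on $\Sigma\times\R$ whose dual quadratic form is
$$
p+e\,dt\longmapsto q(p)+2e\,p(b)-e^2,
$$
where $q$ is a positive definite form on $T^*\Sigma$ and $b\in T\Sigma$, both depending on $(z,t)$. Any such metric is Lorentzian with spacelike slices. The graph of $u_g$ is null if and only if along it
\begin{equation}
\label{null}
q(du_g)-2\,du_g(b)=1 .
\end{equation}
These conditions on $(q,b)$ are convex. Using a partition of unity on $(\Sigma/G)\times\R$, it is therefore enough to satisfy them locally. Near the vertices $(x,0)$ and $(y,1)$ only one graph is present, and we use the flat metric.

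At another point $(z,t)$, let $p_g=du_g(z)$ for those $g$ with $u_g(z)=t$. These covectors are affinely independent. If they are linearly independent, choose any $q$ and solve~(\ref{null}) for $b$. Otherwise there is a unique relation $\sum c_gp_g=0$ with $\sum c_g=1$. If only one coefficient $c_g$ were positive, we would have
$$
p_g+\sum_{k\ne g}|c_k|\,(p_g-p_k)=0,
$$
whereas by~(\ref{xi}) the left-hand side is positive on $g_*\xi$. So two coefficients $c_g,c_h$ are positive. The $p_k$ with $k\ne h$ are linearly independent, so there is a vector $v$ with $p_g(v)=1$ and $p_k(v)=0$ for $k\ne g,h$. Then $\sum c_kp_k(v)^2>0$. Perturbing and rescaling the form $p\mapsto p(v)^2$, we find a positive definite $q$ with $\sum c_kq(p_k)=1$. For this $q$, equations~(\ref{null}) can be solved for~$b$. In both cases the equations are linearly independent in $(q,b)$, so the solution extends smoothly to a neighbourhood of $(z,t)$.

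Take $(q,b)$ independent of $t$ for large $|t|$. Since $\Sigma$ is compact, the slices are Cauchy surfaces. The graph of $u$ over $\Sigma\setminus\{x,y\}$ is a closed null hypersurface in $\Sigma\times(0,1)$, so it is ruled by light rays. Near $(x,0)$ these are all the rays issued from that event. They stay on the graph until $t=1$, and so they all reach $(y,1)$. The metric descends to the quotient.
\end{proof}

\subsection{Partitions: definitions and terminology}
\label{part}
Let $T$ be a finite set of {\it colours}. For $L\subset T$, the space $\R^L/\R(1,\dots,1)$ is the union of the sectors on which a given coordinate is minimal. A {\it partition\/} of a PL $n$-manifold $D$ is a cover by closed subpolyhedra $P_g$, $g\in T$, locally modelled on the product of such a system of sectors with a Euclidean space or half-space. For non-empty $J,L\subset T$ and $g\notin J$, write
\begin{gather*}
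P_J=\bigcup_{k\in J}P_k,\qquad W_{g,J}=P_g\cap P_J,\qquad V_g=W_{g,T\setminus g},\\
E=\bigcup_{g\in T}V_g,\qquad E_L=\bigcap_{k\in L}P_k,\qquad \p_gD=P_g\cap\p D .
\end{gather*}
Merging colours gives a partition again, so $P_J$ is an $n$-manifold and $W_{g,J}$ is an $(n-1)$-manifold. The {\it stratum\/} $E_L$ is a manifold of dimension $n+1-|L|$. Strata with $|L|=2$ are called {\it walls}. For generic $u$, the faces $P_{T,g}$ form a partition of~$D_T$.

We use two constructions. A triangulation with coloured vertices has a {\it dual partition}, in which $P_g$ is the union of the cells dual to the vertices of colour $g$. This is a regular neighbourhood of the full subcomplex on those vertices. Secondly, let $Z$ be a compact polyhedron in the interior of $D$. Triangulate so that $Z$ and all pieces are subcomplexes, and let $N$ be a second derived neighbourhood of~$Z$. Its frontier is transverse to the strata, so {\it recolouring\/} $N$ with one colour gives a partition.

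From now on a finite group $H$ acts freely on $D$ and on $T$, and partitions are equivariant: $hP_g=P_{hg}$. General position is always applied in $D/H$.

\begin{lem}
\label{smooth}
Let $D$ be a smoothly triangulated compact manifold with corners. Suppose that near $\p D$ a partition has the form $P_g=\{v_g=\min_kv_k\}$ for an equivariant family of smooth functions, and that the differences of the minimal functions have independent differentials. Then, after an equivariant homeomorphism supported in the interior, the same holds on all of $D$, with the same functions near~$\p D$.
\end{lem}

\begin{proof}
The image in $D/H$ of each open stratum has a PL neighbourhood that is a flat vector bundle with fibre $\R^L/\R(1,\dots,1)$, in which the pieces are the sectors. By the Cairns--Hirsch theorem in the form of~\cite{LR,HM}, a PL submanifold with a vector bundle neighbourhood can be smoothed together with that bundle, relative to a region where both are already smooth. Apply this to the strata in order of increasing dimension. The coordinates in $\R^L$ now serve as local functions $v_g$. Two such systems define the same pieces, and their normal differentials along a stratum differ by a positive factor. So they can be patched by an invariant partition of unity.
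\end{proof}

The next lemma is proved by the familiar method of removing bad simplices; compare~\cite[\S2]{GRW}.

\begin{lem}
\label{mono}
Let $K$ be a triangulated compact $d$-manifold such that $K/H$ is a simplicial complex. Suppose that its vertices are equivariantly coloured with $r$ colours, and that $r(c+1)>d$. Then the triangulation and colouring can be changed equivariantly, rel boundary, so that every monochromatic simplex of dimension greater than $c$ lies in~$\p K$.
\end{lem}

\begin{proof}
We use induction on $r$, and show also that every new simplex contains a new vertex. For $r=1$ there is nothing to prove. Call a simplex bad if it is monochromatic, has dimension greater than $c$, and is not in $\p K$. Let $\sigma$ be a bad simplex of maximal dimension $i$, and let $g$ be its colour. Its link is a sphere with no vertex of colour~$g$. The cone $B$ on this link has dimension $d-i<(r-1)(c+1)$. Give its apex any colour other than $g$, and apply the inductive hypothesis to $B$ with the trivial group and the colours other than~$g$. Then replace the star $\sigma*\p B$ by $\p\sigma*B$. Do this in $K/H$, that is, for all translates of $\sigma$ at once. Each new simplex contains an interior vertex of $B$. If it is monochromatic, it lies in $B$ and so has dimension at most $c$. Thus the number of bad simplices has decreased.
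\end{proof}

\subsection{Partitions into collars}
\label{collars}
Let $n\ge7$ and put $c=\lfloor n/3\rfloor$. Then
$$
c\ge2,\qquad 2c+3\le n<3(c+1).
$$

\begin{thm}
\label{partition}
Let $D$ be a compact simply connected PL $n$-manifold, and let $|T|\ge3$. Suppose that $\p D$ has an equivariant partition into simply connected pieces $\p_gD$ with $\HH_i(D,\p_gD)=0$ for $i\le c$. Then it extends to an equivariant partition of $D$ such that
\begin{itemize}
\item[a)] each inclusion $\p_gD\to P_g$ is a homotopy equivalence;
\item[b)] all $P_J$ and $W_{g,J}$ are simply connected;
\item[c)] $\HH_i(P_{J\cup g},P_g)=0$ for $i\le c$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1. Pieces with small handles.}
Use the product partition on a collar of $\p D$, and let $D^\circ$ be the closure of its complement. Triangulate $D^\circ$ finely and equivariantly, so that the pieces of $\p D^\circ$ are full subcomplexes. Colour the vertices equivariantly, giving each boundary vertex the colour of some piece containing it. Apply Lemma~\ref{mono} and take the dual partition of $D^\circ$. On $\p D^\circ$ the dual cells are transverse to the given pieces, so we get a partition of $D$. Its piece $P_g$ collapses to the union of $\p_gD\times[0,1]$ and simplices of dimension at most~$c$. Hence
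\begin{equation}
\label{handles}
P_g\text{ is obtained from }\p_gD\times[0,1]\text{ by attaching handles of index }\le c .
\end{equation}
Turning the handles upside down, we see that $V_g\to P_g$ is $(c+1)$-connected.

\smallskip
\emph{Step 2. Recolouring along dense complexes.}
Consider any partition satisfying~(\ref{handles}). Call a PL map $f$ from a compact polyhedron $Z$ to $E\setminus\p D$ {\it dense\/} if $f^{-1}(W)\to W$ is $c$-connected for every $W=W_{g,J}$. The set $E\cap P_J$ is the union of the $V_g$ with $g\in J$, and each of these meets a union of others in some $W$. Since $c$-connected maps are preserved by gluing, a dense map has the property that
\begin{equation}
\label{dense}
f^{-1}(P_J)\to P_J\text{ is $c$-connected for all }J\text{, including }J=T .
\end{equation}

Triangulate $D$ equivariantly so that the pieces are subcomplexes. Let $Y$ be the full subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of $E$ that have dimension at least $n-1-c$ and are not in $\p D$. Removing from the manifold $W$ its $(n-2-c)$-skeleton and $W\cap\p D$ leaves a set that deformation retracts to $W\cap Y$. By general position, $Y\to E$ is dense. Also $\dim(Y\cap E_L)\le c+2-|L|$.

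More generally, suppose that we have an equivariant family of dense maps $f_g:Z_g\to E$, $g\in T$, with
\begin{equation}
\label{allow}
\dim f_g^{-1}(E_L)\le c+3-|L| .
\end{equation}
This bound is less than half of $\dim E_L$, except when $|L|=2$ and $n=2c+3$, in which case it is exactly half. Apply general position in the manifolds $E_L$, rel boundary and in order of increasing dimension, and extend each homotopy by means of collars. This does not change the preimages of the strata. It makes the $f_g$ embeddings with disjoint images, apart from isolated double points in the exceptional case. When $Z_g=Y$, no double points occur.

Assume that the $Z_g$ are embedded and disjoint, and recolour a neighbourhood $N_g$ of each $Z_g$ with the colour $g$. We mark the new partition with primes.
\begin{itemize}
\item[i)] For $k\ne g$, the polyhedron $Z_k$ meets $P_g$ only in its boundary. So $P'_g\cong P_g\cup N_g\simeq P_g\cup Z_g$, and $P'_g$ is obtained from $P_g$ by attaching handles of index at most $\dim Z_g$.
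\item[ii)] The inclusion of $P'_J$ in $P_J\cup\bigcup_{g\in J}N_g\simeq\bigcup_{g\in J}(P_J\cup Z_g)$ is $(c+1)$-connected. Indeed, what is removed is a neighbourhood of a polyhedron of codimension at least $c+2$.
\item[iii)] With $W=W_{g,J}$, the manifold $W'_{g,J}$ has the same $\pi_0$ and $\pi_1$ as
$$
W\cup(Z_g\cap P_J)\cup\bigcup_{k\in J}(Z_k\cap P_g).
$$
Indeed, it is obtained from $W$ by removing all the $N_k$ and adding the frontiers of $N_g$ in $P_J$ and of $N_k$ in $P_g$, $k\in J$. All the polyhedra involved have codimension at least three in the relevant manifolds.
\end{itemize}
By~(\ref{dense}), both maps
\begin{equation}
\label{twomaps}
Z_g\longrightarrow P_J\cup Z_g\longrightarrow D
\end{equation}
are $c$-connected. The spaces $P_J\cup Z_g$, $g\in J$, meet pairwise in $P_J$. Passing to homotopy fibres over $D$, we see from (ii) that if $P_J\to D$ is $i$-connected with $i<c$, then $P'_J\to D$ is $(i+1)$-connected.

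Now suppose that all $P_J$ are simply connected. By density, the inclusion of $Z_g\cap P_J$ in $W\cup(Z_g\cap P_J)$ is $c$-connected. The smaller space is simply connected by~(\ref{dense}), and hence so is the larger. The same applies to $W\cup(Z_k\cap P_g)$. So (iii) exhibits $W'_{g,J}$, as far as $\pi_0$ and $\pi_1$ are concerned, as a union of simply connected spaces meeting pairwise in $W$. It is therefore non-empty. It is connected if $W$ is non-empty, and simply connected if $W$ is connected.

Recolouring along copies of $Y$ preserves~(\ref{handles}), by (i). We repeat it sufficiently many times, with a new $Y$ each time. The result is a partition that satisfies (\ref{handles}) and (b), and for which all maps $P_J\to D$ are $c$-connected. One more recolouring along any dense family will preserve the last two properties.

\smallskip
\emph{Step 3. Cancelling the handles.}
Take $Y$ for the partition just obtained, fix $g$, and put $A=P_g\cup Y$. Up to homotopy, $A$ is obtained from $\p_gD$ by attaching cells of dimension at most $c$. The map $A\to D$ is $c$-connected by~(\ref{twomaps}). Since $\HH_i(D,\p_gD)=0$ for $i\le c$, the homology of $(A,\p_gD)$ is free and concentrated in degree $c$, and the boundary map
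\begin{equation}
\label{bdry}
\HH_{c+1}(D,A)\longrightarrow\HH_c(A,\p_gD)
\end{equation}
is onto.

The maps $\HH_{c+1}(E,Y)\to\HH_{c+1}(D,Y)\to\HH_{c+1}(D,A)$ are onto. By density and the Mayer--Vietoris sequence, the first group is generated by the images of the groups $\HH_{c+1}(V_k,V_k\cap Y)$. These in turn are generated by the cells $\Delta$ dual in $V_k$ to its interior $(n-2-c)$-simplices $\sigma$. If $\sigma\subset P_g$, then $\Delta\cap P_g$ is all of $\Delta$ or a half-ball, and $\Delta$ is zero in $\HH_{c+1}(D,A)$. Otherwise $\Delta$ is disjoint from $P_g$. So the cells disjoint from $P_g$ generate $\HH_{c+1}(D,A)$.

The manifolds $W_{k,T\setminus\{g,k\}}$, $k\ne g$, are connected, and any two of them share a wall. Hence any two of our cells can be joined by a path in $Y\setminus P_g$ that consists of edges dual to $(n-2)$-simplices and ends at barycentres of $(n-1)$-simplices.

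Choose a basis of $\HH_c(A,\p_gD)$, and lift each basis element under~(\ref{bdry}) to a sum of oriented cells $\Delta_1,\dots,\Delta_s$. Form their boundary connected sum, using bands $[0,1]\times D^c$. Map this $(c+1)$-disc to $E$ by sending each $\Delta_j$ onto itself and projecting each band onto a connecting path. Its boundary is mapped to $Y$. Attach these discs to $Y$, using simplicial mapping cylinders, to get a polyhedron $Z_g$ with a map $f_g:Z_g\to E$. Do this for one colour in each $H$-orbit and extend equivariantly.

The maps $f_g$ satisfy~(\ref{allow}). They are also dense. To see this, note that $W\cap V_k$ is a manifold of dimension $n-1$ or $n-2$. So $\Delta_j\cap W$ is empty or is a cone on a ball or sphere of dimension at least $c-1$. The preimage of $W$ in a band is a union of intervals and points, multiplied by $D^c$. Thus, up to homotopy, $f_g^{-1}(W)$ is obtained from $Y\cap W$ by attaching cells of dimension at least $c$, and it still maps to $W$ by a $c$-connected map.

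The new discs are mapped to the complement of $P_g$. So, once $Z_g$ is embedded as in Step~2, the space $P_g\cup Z_g$ is homotopy equivalent to $A$ with cells attached along a basis of $\HH_c(A,\p_gD)$. It is simply connected, and therefore
\begin{equation}
\label{exact}
\p_gD\longrightarrow P_g\cup Z_g\quad\text{is a homotopy equivalence.}
\end{equation}

\smallskip
\emph{Step 4. Double points.}
This step is needed only for $n=2c+3$, that is, for $n=7,9$. General position then leaves finitely many transverse double points, each lying on the new discs and in the interior of a wall $w=E_{\{k,l\}}$. We remove them using the branching of~$E$.

The wall $w$ is simply connected. Its boundary contains a stratum $E_{\{j,k,l\}}$, because $V_k$ is connected and contains other walls. The two branches at the double point meet the boundary of a small ball in two linked $c$-spheres. Delete from $w$ this ball and a thin tube joining it to $E_{\{j,k,l\}}$. What remains is homeomorphic to $w$, and under this homeomorphism the two spheres lie in $E_{\{j,k,l\}}$. Cap them off by small cones, one in $E_{\{j,k\}}$ and the other in $E_{\{j,l\}}$. The double point has disappeared.

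For each of the two branches, lying in $Z_g$ say, we also attach to $Z_g$ a $2$-disc in $w$. Its boundary consists of three arcs. The first runs in the branch, inside the open wall, from the $c$-sphere to $Y$. The second runs in $Y\cap w$ to the stratum $E_{\{j,k,l\}}$. The third returns to the sphere inside that stratum. Since $2+(c+1)<n-1$, the discs can be made embedded, disjoint, and disjoint from the complexes away from the first two arcs.

The third arc is a free face, so the homotopy type of $Z_g$ is unchanged. So is that of $Z_g\cap P_g$, which gains only this arc and a cone if $j=g$, and nothing otherwise. Hence (\ref{exact}) still holds. Depending on which of the three walls lie in $W$, the space $Z_g\cap W$ keeps its homotopy type, loses a $(c+1)$-cell, or gains a $c$-cell. So $Z_g$ is still dense.

\smallskip
\emph{Step 5. The last recolouring.}
Recolour along the $Z_g$. Property (a) follows from (i) and~(\ref{exact}), and (b) is preserved. Let $g\in J$. Both $P'_g$ and $P'_J$ map to $D$ by $c$-connected maps. To prove (c), it therefore suffices to show that $\HH_c(P'_g)\to\HH_c(P'_J)$ is onto.

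For $k\in J$, the map $\HH_{c-1}(P_J)\to\HH_{c-1}(P_J\cup Z_k)$ is injective, since both groups are isomorphic to $\HH_{c-1}(D)$. By (ii) and the Mayer--Vietoris sequence, $\HH_c(P'_J)$ is generated by the groups $\HH_c(P_J\cup Z_k)$. By~(\ref{twomaps}), each of these is generated by $\HH_c(Z_k)$, and so by $\HH_c(\p_kD)$ in view of~(\ref{exact}). Thus $\HH_c(P_J)\to\HH_c(P'_J)$ is onto. This map factors through $\HH_c(P_J\cup Z_g)$, which is generated by $\HH_c(Z_g)$. Hence $\HH_c(P'_g)\to\HH_c(P'_J)$ is onto.
\end{proof}

\subsection{Proof of Theorem~\ref{thmc}}
\label{proofc}
By Proposition~\ref{metric}, we may assume that $G\ne1$, and it suffices to construct an admissible function. Choose a ball $B\subset\Sigma$ with disjoint translates, and a generic $u$ that is smaller on $B$ than all the other $u_k$. In this section, let $D_G$ denote $\Sigma$ with the interiors of the balls $gB$ removed, and put $\p_gD_G=g\,\p B$. If the rest of the first face is a product, then the whole first face is a ball.

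We modify $u$ by downward induction on $r=|G|,\dots,2$, so that the following holds.
\begin{itemize}
\item[$(I_r)$] The faces with $|T|>r$ are products. For all $g\in S\subset G$ with $|S|\le r$, the spaces
$$
U=\bigcup_{T\supset S,\ |T|=r}D_T,\qquad F=\bigcup_{T\supset S,\ |T|=r}\p_gD_T
$$
are simply connected, and $\HH_i(U,F)=0$ for $i\le c$.
\end{itemize}
For $r=|G|$ this is clear.

\smallskip
\emph{The inductive step.}
Assume $(I_r)$ with $r\ge3$. Take one set $T$ with $|T|=r$ from each $G$-orbit, and let $H$ be its stabiliser. The case $S=T$ of $(I_r)$ allows us to apply Theorem~\ref{partition} to $D_T$, keeping the old partition near the boundary. By Lemma~\ref{smooth}, the new partition is given by functions $v_g$, $g\in T$, equal to $u_g$ near $\p D_T$. Adding to all of them one $H$-invariant function supported in the interior, we make them exceed all $u_k$, $k\notin T$, in the interior of $D_T$. Replace $u_g$ by $v_g$ on $D_T$, extend equivariantly, and perturb $u$ slightly to make it generic. Up to isotopy, this leaves the faces with $|T|>r$ and the regions $D_T$ with $|T|=r$ unchanged. The faces with $|T|=r$ are now products.

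Let $g\in S$ with $|S|<r$, and let $U',F'$ be the spaces in $(I_{r-1})$. For $T\supset S$ with $|T|=r$, put $J=T\setminus S$, and mark the parts of the partition of $D_T$ by a superscript. The definitions give
$$
U'=\bigcup_TP^T_J,\qquad F'=\bigcup_TW^T_{g,J}.
$$
(For $r=|G|$ the balls $kB$, $k\in J$, must be added to $U'$. This attaches $n$-cells and does not affect what follows.) Put $F^+=\bigcup_TP^T_g$ and $U^+=U'\cup F^+$.

At a point of $D_T\cap D_{T'}$ with $T'\ne T$, every $u_k$ with $k\in T\setminus T'$ is minimal among the functions indexed by $T$, and such a $k$ belongs to $J$. So $D_T$ meets the other regions inside $P^T_J$, and $P^T_g$ meets them inside $\p_gD_T\cap W^T_{g,J}$. Thus $U'$ is obtained from $U$ by replacing simply connected pieces with simply connected subsets that contain the gluing loci. The spaces $F$ and $F'$ are obtained from $F^+$ in the same way. It follows that $U'$ and $F'$ are simply connected. Moreover, $F\to F^+$ is a homotopy equivalence.

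By excision,
$$
\HH_*(U',F')=\HH_*(U^+,F^+),\qquad \HH_*(U,U^+)=\bigoplus_T\HH_*(D_T,P^T_{J\cup g}).
$$
By Theorem~\ref{partition}(c), the composition
$$
\bigoplus_T\HH_{i+1}(D_T,P^T_g)\longrightarrow\HH_{i+1}(U,F^+)\longrightarrow\HH_{i+1}(U,U^+)
$$
is onto for $i\le c$. Hence $\HH_i(U^+,F^+)$ injects into $\HH_i(U,F^+)=0$. This proves $(I_{r-1})$.

\smallskip
\emph{The last two sheets.}
Assume $(I_2)$ and let $T=\{g,k\}$. Let $C_g$ be the union of $gB$ and all faces $P_{T',g}$ with $T'\supsetneq T$. Add these faces to $gB$ in order of decreasing $|T'|$. Each is a product attached along its lower boundary, so $C_g$ is contractible. Define $C_k$ similarly. Then $\Sigma=C_g\cup D_T\cup C_k$ and $C_g\cap D_T=\p_gD_T$. The set $C_g\cup D_T$ is the closure of $\Sigma\setminus C_k$, so it is acyclic. By excision, $\HH_*(D_T,\p_gD_T)=0$. Both spaces are simply connected, so $\p_gD_T\to D_T$ is a homotopy equivalence. The same holds for~$k$.

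If $T$ has trivial stabiliser, partition $D_T$ into a collar of $\p_gD_T$ and its complement. Otherwise the stabiliser is generated by an involution $\tau$ exchanging $g$ and $k$. Since $\beta(\tau)=0$, we can use the partition given by Lemma~\ref{split}. In both cases the two pieces are products. Changing $u$ as before, we obtain an admissible function.\qed

\subsection{The obstruction to positive loops}
\label{obstr}

\begin{prop}
\label{signature}
Let a finite group $G$ act freely on a homotopy sphere $\Sigma$ of dimension $n=2m+1$, with $m\ge3$ odd. If a fibre of $ST^*(\Sigma/G)$ lies on a positive Legendrian loop, then $\beta(\tau)=0$ for every involution $\tau\in G$.
\end{prop}

We use complexes of sheaves of $\Q$-vector spaces and the notation of~\cite{KS}. In particular, $\SSup$ is the microsupport and $D'=\mathrm R\mathcal Hom(\,\cdot\,,\Q)$. By \cite[\S3 and Proposition~4.8]{GKS}, a contact isotopy $\phi_t$ of $ST^*\Sigma$ induces equivalences $F_0\mapsto F_t$ of the derived category with the following properties. They transform microsupports by $\phi_t$, preserve global sections and simplicity, and commute with the symmetries of the isotopy. The $F_t$ are the slices of a complex $F$ on $\Sigma\times\R$, and the non-zero covectors of $\SSup(F)$ have non-zero $\Sigma$-component in $\SSup(F_t)$. If the isotopy is non-negative, there are compatible morphisms between the $F_t$, all in the same direction in $t$, inducing isomorphisms on global sections.

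\begin{proof}
Extend the loop to a positive contact isotopy, iterate it, and lift it. We get a $\tau$-equivariant positive isotopy $\phi_t$ of $ST^*\Sigma$ such that $\phi_1$ preserves the fibre over a point $x$. Let $F_0=\Q_x$ be the skyscraper sheaf.

\smallskip
\emph{Step 1. The generic stalk of $F_1$.}
On the contractible set $\Sigma\setminus x$, the complex $F_1$ is constant, with some finite-dimensional stalk $V$. If $V=0$, then $F_1\cong\Q_x$, and the morphism between $F_0$ and $F_1$ is an isomorphism. Then $\Q_x$ is a direct summand of every $F_t$, $0\le t\le1$, so the fibre does not move. This contradicts positivity, so $V\ne0$.

Let $v(s)$ be the Poincar\'e polynomial of $V$. The triangle $V[-n]\to\Q\to(F_1)_x$ shows that the Poincar\'e polynomial of $(F_1)_x$ is $s^{2m}v+1$ or $s^{2m}v-s^{-1}$. By simplicity, it also differs from $v$ by a single monomial. It follows that
\begin{equation}
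\label{stalk}
v(s)=s^a(1+s^{2m}+\dots+s^{2m(j-1)}),\qquad j\ge1,\quad a\equiv0\text{ or }{-1}\pmod{2m}.
\end{equation}

Choose a real analytic structure on $\Sigma/\tau$, and approximate $\phi_t$ by an analytic equivariant isotopy. Then $F$ is $\R$-constructible. The front of $F_1$ now lies in a small open ball $B$ around $x$, and outside $B$ the complex $F_1$ is still constant with stalk~$V$.

\smallskip
\emph{Step 2. A form of signature zero.}
Reparameterise time by a piecewise polynomial $C^2$ function so that $F_t=F_1$ for $t\ge1$. Choose an analytic function $f:\Sigma\to(2,3)$ such that $0$ is a regular value of $f-f\circ\tau$ and $f>f\circ\tau$ on $\overline B$. On $N=\Sigma\times\R$, consider
$$
\cG=F_{\{0\le t<f\}},\qquad K=D'\cG\otimes\tau^*\cG .
$$
The microsupports of $\cG$ and $\tau^*\cG$ meet only in the zero section. Near $t=0$ the supports are disjoint. For $0<t\le2$ the claim holds because $\phi_t$ takes the fibres over $x$ and $\tau x$ to disjoint Legendrians. For $t>2$ it follows, away from $B\cup\tau B$, from the transversality of the two graphs. Over $B$, the non-zero covectors of $\SSup(\tau^*\cG)$ are conormal to the graph of $f\circ\tau$, along which $\SSup(\cG)$ has zero $dt$-component. The same argument applies over $\tau B$.

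Therefore $D'K\cong\tau^*K$ by \cite[Proposition~5.4.14]{KS}. Since $K$ has compact support and $\dim N=2m+2$, Verdier duality gives a non-degenerate form
\begin{equation}
\label{form}
(a,b)\longmapsto\int_Na\cup\tau^*b,\qquad a,b\in\HH^{m+1}(N;K).
\end{equation}
Choose a generic analytic function $\psi$ on $\Sigma$ with $\psi\circ\tau=-\psi$, so that the boundary of $O=\{\psi>0\}\times\R$ is non-characteristic for $K$. In the exact sequence
$$
\HH^{m+1}(N;K_O)\longrightarrow\HH^{m+1}(N;K)\longrightarrow\HH^{m+1}(N;K_{N\setminus O}),
$$
the two maps are dual to each other. So the image of the first has half the dimension of the middle group. It is isotropic because $O\cap\tau O=\varnothing$.

\smallskip
\emph{Step 3. Computation of the form.}
For $0<t\le1$ we have
$$
\RG(\Sigma\times t;K)=\mathrm{RHom}(F_t,\tau^*F_t)=\mathrm{RHom}(\Q_x,\Q_{\tau x})=0,
$$
and $K=0$ for $t\le0$. For $t>1$, the complex $K$ is $D'F_1\otimes\tau^*F_1$ restricted to the set $\{t\le f,\ t<f\circ\tau\}$. Integrating over $t$, we get
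$$
\HH^{m+1}(N;K)=\HH^m(A;D'F_1\otimes V),\qquad A=\{f\ge f\circ\tau\}.
$$
The complex $\RG(\overline B;D'F_1)$ is the dual of $\RG_c(B;F_1)$, shifted up in degree by $n$, and there is a triangle $\RG_c(B;F_1)\to\Q\to V$. By~(\ref{stalk}), the cohomology of $\RG(\overline B;D'F_1)\otimes V$ lies in degrees congruent to $0$ or $1$ mod~$2m$. So it vanishes in degrees $m-1$ and $m$. The cohomology of $(A,\overline B)$ lies in degrees from $0$ to $2m$. Hence
$$
\HH^{m+1}(N;K)=\HH^m(A,\overline B;V^*\otimes V)=\HH^m(A)\otimes\bigoplus_i\mathrm{End}\,\HH^i(V).
$$
These classes are supported away from $B\cup\tau B$, where $F_1$ and $\tau^*F_1$ are constant. On the last factor, the pairing is given by the graded trace. On $\HH^m(A)$ it is the cup product
$$
\HH^{m+1}(R,R_0\cup A)\otimes\HH^{m+1}(R,R_0\cup\tau A)\longrightarrow\HH^{2m+2}(R,\p R),
$$
where $R=\{1\le t\le\min(f,f\circ\tau)\}\cong\Sigma\times[0,1]$ has bottom $R_0$ and top $A\cup\tau A$. Under the coboundary isomorphisms this is~(\ref{blform}), up to sign.

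By~(\ref{stalk}), the non-zero groups $\HH^i(V)$ are $j$ lines in degrees of equal parity. So~(\ref{form}) is, up to an overall sign, the sum of $j\ge1$ copies of~(\ref{blform}). By Step~2 its signature is zero, and hence $\beta(\tau)=0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thma} and Corollary~\ref{corb}}
\label{proofa}
(a)$\Rightarrow$(b). Causally related events with unlinked skies give a non-constant non-negative Legendrian loop at a fibre; see \cite{CN1} and the proofs in~\cite{Ch}. There is then a positive loop by \cite[Proposition~4.5]{CN3}.

(b)$\Rightarrow$(d). The universal cover $\Sigma$ of $M$ is compact~\cite{CN2} and has the integral cohomology ring of a compact rank one symmetric space~\cite{FLS,Da}. As $n$ is odd, $\Sigma$ is a homotopy sphere. If $n\equiv3\pmod4$ and $n\ge7$, apply Proposition~\ref{signature}. If $n=3$, then $M$ is a metric quotient of the round sphere by Perelman's theorem, and the antipodal map has zero invariant. In the remaining case $G$ has odd order and contains no involutions.

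(d)$\Rightarrow$(c). For $n\ge7$ this is Theorem~\ref{thmc}. For $n=3$, use the product of the round metric with $-dt^2$.

(c)$\Rightarrow$(a). Let all rays through $x$ pass through a later event $y$. Then $\mathfrak S_x=\mathfrak S_y$, as both are embedded $(n-1)$-spheres. The chronological past of $y$ meets a spacelike Cauchy surface through $x$ in a non-empty open set. Take $z\ne x$ in this set. The events $y$ and $z$ are causally related, but $\mathfrak S_y\sqcup\mathfrak S_z=\mathfrak S_x\sqcup\mathfrak S_z$ is a pair of fibres. This proves Theorem~\ref{thma}.

\smallskip
If either assertion of Corollary~\ref{corb} fails, there is a non-constant non-negative loop at a fibre of $ST^*M$; see again~\cite{CN1,Ch}. So (b) holds, and therefore (c). Since a globally hyperbolic spacetime with Cauchy surface $M$ is diffeomorphic to $M\times\R$, the spacetime $X$ is diffeomorphic to a refocussing one.\qed

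\subsection{The remaining cases}
\label{open}
The proof of Corollary~\ref{corb} also applies in every even spacetime dimension at least ten if $\pi_1(X)$ is not finite of even order. Three cases of the conjecture are not decided here.
\begin{itemize}
\item[a)] For $n\equiv1\pmod4$, $n\ge9$, there remain the quotients $\Sigma/G$ with an involution of Arf invariant one. Theorem~\ref{thmc} does not apply to them, and the signature argument of \S\ref{obstr} has no analogue.
\item[b)] For $n=5$, the smooth $h$-cobordism theorem is not available for the faces.
\item[c)] For even $n\ge4$, the universal cover of an exceptional Cauchy surface need not be a homotopy sphere. In that case a refocussing front cannot stay embedded in the cover.
\end{itemize}
The metrics constructed above depend on time. They therefore do not decide the stronger conjecture of~\cite{Ch} that every exceptional Cauchy surface carries a Riemann $Y^x_\ell$-metric.

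\begin{thebibliography}{99}
\bibitem{Ba} F.~Bauermeister, {\it Refocusing spacetimes need not be strongly refocusing}, Preprint {\tt arXiv:2605.21871}.
\bibitem{BB} L.~B\'erard-Bergery, {\it Quelques exemples de vari\'et\'es riemanniennes o\`u toutes les g\'eod\'esiques issues d'un point sont ferm\'ees et de m\^eme longueur, suivis de quelques r\'esultats sur leur topologie}, Ann. Inst. Fourier {\bf 27} (1977), 231--249.
\bibitem{Be} A.~L.~Besse, {\it Manifolds all of whose geodesics are closed}, Springer, Berlin, 1978.
\bibitem{BL} W.~Browder, G.~R.~Livesay, {\it Fixed point free involutions on homotopy spheres}, T\^ohoku Math. J. {\bf 25} (1973), 69--87.
\bibitem{Ch} V.~Chernov, {\it Causality and Legendrian linking for higher dimensional spacetimes}, J. Geom. Phys. {\bf 133} (2018), 26--29.
\bibitem{CKS} V.~Chernov, P.~Kinlaw, R.~Sadykov, {\it Topological properties of manifolds admitting a $Y^x$-Riemannian metric}, J. Geom. Phys. {\bf 60} (2010), 1530--1538.
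\bibitem{CN1} V.~Chernov, S.~Nemirovski, {\it Legendrian links, causality, and the Low conjecture}, Geom. Funct. Anal. {\bf 19} (2010), 1320--1333.
\bibitem{CN2} V.~Chernov, S.~Nemirovski, {\it Non-negative Legendrian isotopy in $ST^*M$}, Geom. Topol. {\bf 14} (2010), 611--626.
\bibitem{CN3} V.~Chernov, S.~Nemirovski, {\it Universal orderability of Legendrian isotopy classes}, J. Symplectic Geom. {\bf 14} (2016), 149--170.
\bibitem{Da} L.~Dahinden, {\it The Bott--Samelson theorem for positive Legendrian isotopies}, Abh. Math. Semin. Univ. Hambg. {\bf 88} (2018), 87--96.
\bibitem{FLS} U.~Frauenfelder, C.~Labrousse, F.~Schlenk, {\it Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. {\bf 7} (2015), 407--451.
\bibitem{GRW} S.~Galatius, O.~Randal-Williams, {\it Homological stability for moduli spaces of high dimensional manifolds.~I}, J. Amer. Math. Soc. {\bf 31} (2018), 215--264.
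\bibitem{GKS} S.~Guillermou, M.~Kashiwara, P.~Schapira, {\it Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. {\bf 161} (2012), 201--245.
\bibitem{He} J.~Hedicke, {\it On the space of cone geodesics and positive paths of contactomorphisms}, Preprint {\tt arXiv:2512.20149}.
\bibitem{HM} M.~W.~Hirsch, B.~Mazur, {\it Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, Princeton University Press, 1974.
\bibitem{KS} M.~Kashiwara, P.~Schapira, {\it Sheaves on manifolds}, Springer, Berlin, 1990.
\bibitem{KT} K.~Kobayashi, Y.~Tsukui, {\it The ball coverings of manifolds}, J. Math. Soc. Japan {\bf 28} (1976), 133--143.
\bibitem{LR} R.~Lashof, M.~Rothenberg, {\it Microbundles and smoothing}, Topology {\bf 3} (1965), 357--388.
\bibitem{LdM} S.~L\'opez de Medrano, {\it Involutions on manifolds}, Springer, Berlin, 1971.
\bibitem{Low} R.~J.~Low, {\it The space of null geodesics {\rm(}and a new causal boundary\/{\rm)}}, Lecture Notes in Physics {\bf 692}, Springer, 2006, pp.\,35--50.
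\bibitem{NT} J.~Nat\'ario, P.~Tod, {\it Linking, Legendrian linking and causality}, Proc. London Math. Soc. (3) {\bf 88} (2004), 251--272.
\bibitem{Pe} T.~Petrie, {\it Free metacyclic group actions on homotopy spheres}, Ann. of Math. {\bf 94} (1971), 108--124.
\bibitem{RS} C.~P.~Rourke, B.~J.~Sanderson, {\it Introduction to piecewise-linear topology}, Springer, Berlin, 1972.
\bibitem{Wa} C.~T.~C.~Wall, {\it Surgery on compact manifolds}, second edition, Amer. Math. Soc., Providence, RI, 1999.
\end{thebibliography}
\end{document}
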